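\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\card}{\mathrm{card}\,}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Supp}{Assumption}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\theSupp}{\Alph{Supp}}

\title{A short proof of the order estimates for Kolmogorov widths of
weighted Sobolev classes with conditions on the derivatives of order
$r$ and zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

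Order estimates for the widths of weighted Sobolev classes go back to
El Kolli \cite{el_kolli} and Triebel \cite{triebel}. The answer depends
on which derivatives are constrained. This paper deals with classes in
which one weighted norm of the highest derivatives and another weighted
norm of the function itself are bounded.

Let $g$, $w$, $v$ be positive measurable functions on a domain
$\Omega\subset\R^d$, and let $r\in\N$, $1\le p_0,\,p_1\le\infty$,
$1\le q<\infty$. Write $\nabla^r f$ for the vector of all distributional
derivatives of $f$ of order $r$, and put
$$
M=\left\{f:\Omega\to\R:\;
\left\|\frac{\nabla^r f}{g}\right\|_{L_{p_1}(\Omega)}\le 1,\quad
\|wf\|_{L_{p_0}(\Omega)}\le 1\right\}.
$$
The error of approximation is measured in the space $L_{q,v}(\Omega)$
with the norm $\|vf\|_{L_q(\Omega)}$. The Kolmogorov width of a set $C$
in a normed space $Y$ is
$$
d_n(C,\,Y)=\inf_{\dim L\le n}\;\sup_{f\in C}\;\inf_{y\in L}\|f-y\|_Y,
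$$
where $L$ runs over linear subspaces of $Y$.

For $p_0=p_1$, widths of $M$ were studied by Triebel \cite{triebel},
Lizorkin and Otelbaev \cite{lo3}, and Mynbaev and Otelbaev
\cite{myn_otel}. Vasil'eva \cite[Theorems 1--3]{vas_main} allowed
$p_0\ne p_1$ and found the order of $d_n(M,\,L_{q,v}(\Omega))$ for three
families of weights. Her upper estimate is proved separately in eleven
cases. The set of indices of the discretized problem is divided into as
many as six regions, and a summation lemma from an earlier paper is
applied. The discretization itself rests on the partitions of John
domains built in \cite{vas_john, vas_h, vas_tree}. Later she treated
complementary ranges of the parameters by the same scheme
\cite{vas_compl}, and estimated the widths of intersections of
arbitrarily many finite-dimensional balls \cite{vas_balls}.

In this paper we give a short proof of the three theorems of
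\cite{vas_main}. One computation serves for all $p_0$, $p_1$, $q$, and
one construction serves for all three families. The results quoted
without proof are the classical estimates for the widths of a single
finite-dimensional ball (Theorem \ref{balls}) and the Poincar\'e
inequality on a ball or a cube.

Below $B_u(x)$ is the open Euclidean ball with center $x$ and radius
$u$, $[x]$ is the integer part of $x$, $x_+=\max\{x,\,0\}$, and
$\log=\log_2$.

\begin{Def}
\label{john} A bounded domain $\Omega$ is a John domain with constant
$a>0$ if it has a point $x_*$ to which every $x\in\Omega$ can be joined
by a curve $\gamma_x:[0,\,T(x)]\to\Omega$, parametrized by arc length
and starting at $x$, with $B_{au}(\gamma_x(u))\subset\Omega$ for
$0\le u\le T(x)$.
\end{Def}

\begin{Def}
\label{hset} {\rm (see \cite{bricchi}).} Let $h$ be positive and
non-decreasing on $(0,\,1]$. A nonempty compact set $\Gamma\subset\R^d$
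is an $h$-set with constant $c_*$ if it is the support of a finite
measure $\mathfrak m$ such that
$c_*^{-1}h(u)\le\mathfrak m(B_u(z))\le c_*h(u)$ for $z\in\Gamma$,
$0<u\le 1$.
\end{Def}

We put
$$
s_*=\frac rd,\qquad b_0=\frac1q-\frac1{p_0},\qquad
b_1=s_*+\frac1q-\frac1{p_1},\qquad \bar q=\min\{q,\,2\}.
$$
To each of the three examples we attach numbers $\gamma_*$, $\alpha_*$,
$\mu_*$. In the first two,
$\Omega\subset\left(-\frac12,\,\frac12\right)^d$ is a John domain,
$R=\diam\Omega$, $\Gamma\subset\partial\Omega$ is an $h$-set, and
$\rho(x)=\dist(x,\,\Gamma)$.

\smallskip
{\bf Example 1.} Here $h(u)=u^\theta$ with $0\le\theta<d$, and
$g=\rho^{-\beta}$, $w=\rho^{-\sigma}$, $v=\rho^{-\lambda}$. We put
$$
\gamma_*=\theta,\qquad \alpha_*=\sigma-\lambda+db_0,\qquad
\mu_*=\beta+\lambda-db_1.
$$

{\bf Example 2.} Here $h(u)=\Lambda(u)^{-\gamma}$ with $\gamma\ge0$, and
$$
g=\rho^{-\beta}\Lambda(\rho)^{\mu},\qquad
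w=\rho^{-\sigma}\Lambda(\rho)^{\alpha},\qquad
v=\rho^{-\lambda}\Lambda(\rho)^{\nu},
$$
where $\beta+\lambda=db_1$, $\sigma-\lambda=-db_0$ and
$\Lambda(u)=\max\{1,\,\log(1/u)\}$. (In \cite{vas_main} this factor is
written as $|\log u|$. Since $\log 1=0$, that formula has to be
understood near $u=0$, where the two agree.) We put
$$
\gamma_*=\gamma+1,\qquad \alpha_*=\alpha-\nu,\qquad \mu_*=\mu+\nu.
$$

{\bf Example 3.} Here $\Omega=\R^d$, $\rho(x)=1+|x|$, and
$g=\rho^\beta$, $w=\rho^\sigma$, $v=\rho^\lambda$. We put
$$
\gamma_*=0,\qquad \alpha_*=\sigma-\lambda-db_0,\qquad
\mu_*=\beta+\lambda+db_1.
$$

In every example we require that
\begin{align}
\label{c1} b_1>\max\{0,\,b_0\},\qquad
\mu_*+\alpha_*>\gamma_*\left(\frac1{p_1}-\frac1{p_0}\right)_+.
\end{align}
Then $D:=\mu_*+\alpha_*+\gamma_*(b_1-b_0)>0$, and we can define
$$
\tilde\theta=s_*\,\frac{\alpha_*-\gamma_*b_0}{D},\qquad
\hat\theta=\frac{\alpha_*b_1+\mu_*b_0}{D}.
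$$
We also require that
\begin{align}
\label{c2} \tilde\theta>0\ \text{ if }p_0\ge q,\qquad
\hat\theta>0\ \text{ if }p_0<q.
\end{align}
Substitution of the three triples $(\gamma_*,\,\alpha_*,\,\mu_*)$ gives
exactly the numbers $\tilde\theta$, $\hat\theta$ and the inequalities
in Theorems 1, 2 and 3 of \cite{vas_main}, respectively.

\begin{Def}
\label{list} Let
$$
\begin{array}{lll}
\theta'_1=s_*, & \theta'_2=s_*+1/\bar q-1/p_1, &
\theta'_3=qb_1/\bar q,\\[3pt]
\theta''_1=\tilde\theta, & \theta''_2=\hat\theta+1/\bar q-1/q, &
\theta''_3=q\hat\theta/\bar q.
\end{array}
$$
The list $\theta_1,\dots,\theta_{j_0}$ consists of $\theta'_i$
$(i\in I')$ and $\theta''_i$ $(i\in I'')$, where
$$
\begin{array}{l|l|l|l}
 & & I' & I''\\ \hline
1 & p_0\ge q,\ p_1\ge q & 1 & 1\\
2 & p_0>q,\ p_1<q\le2 & 2 & 1,2\\
3 & p_0\ge q,\ 2\le p_1<q & 1,3 & 1,3\\
4 & p_0\ge q,\ p_1<2<q & 2,3 & 1,2,3\\
5 & p_0\le q,\ p_1\le q\le2 & 2 & 2\\
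6 & p_0<q\le2,\ p_1>q & 1 & 1,2\\
7 & \max\{p_0,\,p_1\}\le2<q & 2,3 & 2,3\\
8 & 2\le p_0<q,\ p_1\ge2 & 1,3 & 1,3\\
9a & p_1<2<p_0<q & 2,3 & 1,2,3\\
9b & p_0<2<\min\{p_1,\,q\} & 1,3 & 1,2,3
\end{array}
$$
\end{Def}

Up to the order of the entries, this is the list from
\cite[Definition 3]{vas_main}. The only change is that lines 3 and 4
also admit $p_0=q$.

The constants implied by $\lesssim$, $\gtrsim$, $\asymp$ depend only on
the numerical parameters of the problem, which in Examples 1 and 2
include $a$, $c_*$ and $R$.

\begin{Trm}
\label{main} In any of Examples 1--3, assume (\ref{c1}) and (\ref{c2}).
If $\theta_{j_*}<\theta_j$ for some $j_*$ and all $j\ne j_*$, then
$$
d_n(M,\,L_{q,v}(\Omega))\asymp n^{-\theta_{j_*}},\qquad n\in\N.
$$
\end{Trm}

The proof is based on the following observation. After discretization,
$M$ becomes a sum of blocks, each an intersection of an $l_{p_0}$-ball
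and an $l_{p_1}$-ball. By H\"older's inequality a block lies in an
$l_{p_\tau}$-ball, where $1/p_\tau=(1-\tau)/p_0+\tau/p_1$,
$0\le\tau\le1$. At $\tau=\tilde\theta/s_*$ the radius of this ball is a
power of its dimension, as for a Sobolev class on a cube. It turns out
that only values of $\tau$ close to $\min\{1,\,\tilde\theta/s_*\}$ are
needed, and that the uniqueness of $j_*$ makes the exponent an affine
function there. Small shifts of the parameters then give a convergent
double geometric series.

Apart from this choice of $\tau$ and its use, the ingredients are known.
Discretization is due to Maiorov \cite{maiorov}. The H\"older inclusion
was applied to widths by Galeev \cite{galeev}, and it is used in
\cite{vas_main} with $p_\tau=2$ and $p_\tau=q$. From \cite{vas_main} we
take the blocks, the geometric distribution of dimensions among them,
and the test sets for the lower estimate. Estimating a block with
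exponents on both sides of the desired one is the idea of the operator
ideal method; see \cite{klss}, and \cite{zhang_fang} for Kolmogorov
widths. Chains of balls along John curves are a standard tool
\cite{haj_kos}, and a tree of cubes is used for widths in
\cite{vas_john}.

In \S2 and \S3 we estimate from above and from below the widths of an
abstract class described in terms of blocks. In \S4 and \S5 we verify
that the class $M$ has such a description.

\section{Upper estimates for widths of classes with a block expansion}

In this section and the next one, $Y=L_{q,v}(\Omega)$, $M$ is an
arbitrary set of measurable functions, and $s_*>0$, $\gamma_*\ge0$,
$\alpha_*$, $\mu_*$ are any numbers satisfying (\ref{c1}), (\ref{c2}).
The implied constants may also depend on the number $c\ge1$ in
Assumptions \ref{sa} and \ref{sb} below.

For $\tau,\,\eta\in\R$ we put
$$
\frac1{p_\tau}=\frac{1-\tau}{p_0}+\frac{\tau}{p_1},\qquad
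b_\tau=(1-\tau)b_0+\tau b_1=\tau s_*+\frac1q-\frac1{p_\tau},
$$
$$
L_1(\tau,\eta)=\tau s_*+\eta,\quad
L_2(\tau,\eta)=b_\tau+\eta+\frac1{\bar q}-\frac1q,\quad
L_3(\tau,\eta)=\frac q{\bar q}\,(b_\tau+\eta),
$$
$$
\Phi=\min\{L_1,\,L_2,\,L_3\},\qquad \tau_*=\tilde\theta/s_*,\qquad
\bar\tau=\min\{1,\,\tau_*\},\qquad \Theta=\Phi(\bar\tau,0).
$$

\begin{Lem}
\label{affine} We have $\tau_*>0$ and $\min_j\theta_j=\Theta>0$. If this
minimum is attained at only one $j$, then one of the following holds:
\begin{enumerate}
\item $\tau_*<1$, and
$\Phi(\tau,\eta)=\Theta+c_1(\tau-\tau_*)+c_2\eta$ near $(\tau_*,0)$ for
some $c_1,\,c_2\in\R$;
\item $\tau_*>1$, and $\Phi(1,\eta)=\Theta+c_2\eta$ near $\eta=0$ for
some $c_2\in\R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\tau_*=(\alpha_*-\gamma_*b_0)/D$, we have
$b_{\tau_*}=b_0+\tau_*(b_1-b_0)=\hat\theta$. Hence
$\theta'_i=L_i(1,0)$ and $\theta''_i=L_i(\tau_*,0)$. By (\ref{c1}),
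$b_\tau$ and all $L_i$ strictly increase in $\tau$. If $p_0\ge q$, then
$b_0\ge0$, so $\tau_*>0$ implies $b_{\tau_*}>0$. If $p_0<q$, then
$b_0<0$, so $b_{\tau_*}>0$ implies $\tau_*>0$. Thus (\ref{c2}) makes
both numbers positive, and $\Theta>0$ because $b_1>0$.

Let $0\le\tau\le1$ and $L_1(\tau,\eta)\ge0$. Then
$$
L_2-L_1=\frac1{\bar q}-\frac1{p_\tau};\qquad
L_3=L_2\ \text{ if }q\le2;\qquad L_3\ge L_1\ \text{ if }p_\tau\ge q.
$$
In each line of Definition \ref{list}, an index is omitted only when
these relations make it redundant. That is,
\begin{align}
\label{minima} \Phi(\tau,\eta)=\min_{i\in I''}L_i(\tau,\eta),\qquad
\Phi(1,\eta)=\min_{i\in I'}L_i(1,\eta).
\end{align}
By monotonicity in $\tau$, all $\theta_j$ are at least $\Theta$. By
(\ref{minima}), $\Theta$ occurs among the $\theta''_i$, $i\in I''$, if
$\tau_*\le1$, and among the $\theta'_i$, $i\in I'$, if $\tau_*\ge1$.

Suppose that $\Theta$ occurs in the list once. Then $\tau_*\ne1$, and at
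$(\bar\tau,0)$ the corresponding minimum in (\ref{minima}) is attained
by a single affine function. By continuity the same function gives the
minimum nearby.
\end{proof}

Let $B_p^k$ be the unit ball of $l_p^k$. The first two assertions of the
next theorem are contained in Gluskin's estimates \cite{gluskin}; the
third is due to Pietsch \cite{pietsch} and Stesin \cite{stesin}.

\begin{trma}
\label{balls} Let $1\le n\le k/2$.
\begin{enumerate}
\item If $1\le p<q<\infty$, $q>2$ and
$\omega=\min\left\{1,\,\frac{1/p-1/q}{1/2-1/q}\right\}$, then
$$
d_n(B_p^k,\,l_q^k)\asymp\min\{1,\,n^{-1/2}k^{1/q}\}^{\omega}.
$$
\item If $1\le q\le2$, then $d_n(B_1^k,\,l_q^k)\asymp1$.
\item $d_n(B_\infty^k,\,l_q^k)=(k-n)^{1/q}$.
\end{enumerate}
The constants depend only on $p$ and $q$.
\end{trma}

\begin{Lem}
\label{one_ball} Fix $\tau\in[0,\,1]$ and $\eta$ with
$\Phi=\Phi(\tau,\eta)>0$. Then for all $k\in\N$ and real $x>0$
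$$
d_{[x]}(B_{p_\tau}^k,\,l_q^k)\lesssim k^{b_\tau+\eta}\,x^{-\Phi},
$$
where the constant may depend on $\tau$.
\end{Lem}

\begin{proof}
Write $p=p_\tau$, $b=b_\tau+\eta$. The inequalities $\Phi\le L_i$ mean
that
\begin{align}
\label{b_ge} b\ge\Phi+\frac1q-\frac1p,\qquad
b\ge\Phi+\frac1q-\frac1{\bar q},\qquad b\ge\frac{\bar q}{q}\,\Phi.
\end{align}
For $x\ge k$ the width is zero, so let $x<k$. If $p\ge q$ or $q\le2$, we
bound the width by $d_0(B_p^k,\,l_q^k)=k^{(1/q-1/p)_+}$ and get
$x^\Phi d_{[x]}\le k^{\Phi+(1/q-1/p)_+}\le k^b$.

Otherwise Theorem \ref{balls} gives
$$
x^\Phi d_{[x]}\lesssim x^\Phi\min\{1,\,x^{-1/2}k^{1/q}\}^\omega
$$
(for $x<1$ use $d_0=1$, and for $x>k/2$ use the monotonicity of widths).
The right-hand side increases on $(0,\,k^{2/q}]$ and is monotone on
$[k^{2/q},\,k]$. Its values at $x=k^{2/q}$ and $x=k$ are $k^{2\Phi/q}$
and $k^{\Phi+1/q-\min\{1/p,\,1/2\}}$. By (\ref{b_ge}), neither exceeds
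$k^b$.
\end{proof}

For $t,\,m\in\Z_+$ we put
\begin{align}
\label{a_tau} N_{t,m}=2^{\gamma_*t+dm},\qquad
A_\tau=A_\tau(t,m)=N_{t,m}^{-b_\tau}\,2^{(\tau-\tau_*)Dt}.
\end{align}
The definitions of $D$ and $\tau_*$ give
$$
A_0=2^{-\alpha_*t-b_0dm},\qquad A_1=2^{\mu_*t-b_1dm},\qquad
A_\tau=A_0^{1-\tau}A_1^\tau.
$$
A block is a set
$$
W_{t,m}^k=A_0B_{p_0}^k\cap A_1B_{p_1}^k.
$$

\begin{Supp}
\label{sa} For $t,\,m\in\Z_+$ there are integers
$k=k_{t,m}\le cN_{t,m}$ and linear operators $U_{t,m}:l_q^k\to Y$ of
norm at most $c$ such that every $f\in M$ has an expansion
$$
f=\sum_{t\ge0}\sum_{m\ge0}U_{t,m}\xi_{t,m}\quad
\text{almost everywhere},\qquad \xi_{t,m}\in W_{t,m}^k.
$$
\end{Supp}

\begin{Trm}
\label{upper} Let Assumption \ref{sa} hold, and let $\min_j\theta_j$ be
attained at only one $j$. Then $M\subset Y$ and
$d_n(M,\,Y)\lesssim n^{-\Theta}$.
\end{Trm}

\begin{proof}
Write $e_{t,m}(x)=d_{[x]}(U_{t,m}W_{t,m}^k,\,Y)$. Let $0\le\tau\le1$ and
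$\Phi(\tau,\eta)>0$; in particular, $b_\tau+\eta>0$. H\"older's
inequality gives $W_{t,m}^k\subset A_\tau B_{p_\tau}^k$. So, by Lemma
\ref{one_ball} and (\ref{a_tau}),
\begin{align}
\label{block} e_{t,m}(x)\lesssim
2^{(\tau-\tau_*)Dt}\,N_{t,m}^\eta\,x^{-\Phi(\tau,\eta)}.
\end{align}

We use (\ref{block}) for at most four pairs $(\tau,\eta)$. Fix a small
$\varepsilon>0$ and take $\eta=\pm\varepsilon$. If $\tau_*<1$, take
$\tau=\tau_*\pm\varepsilon$, with an independent sign. If $\tau_*>1$,
take $\tau=1$, require $\varepsilon\le\tau_*-1$, and put $c_1=0$. By
Lemma \ref{affine} we can choose $\varepsilon$ so that for all these
pairs $\tau\in[0,\,1]$ and
$$
0<\Phi(\tau,\eta)=\Theta+c_1(\tau-\tau_*)+c_2\eta\le2\Theta.
$$
For $0<x\le n$ we have $x^{-\Phi}\le(n/x)^{2\Theta}n^{-\Phi}$, and
(\ref{block}) becomes
$$
e_{t,m}(x)\lesssim\left(\frac nx\right)^{2\Theta}n^{-\Theta}\,
2^{(\tau-\tau_*)(Dt-c_1\log n)+\eta(\gamma_*t+dm-c_2\log n)}.
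$$
For each $(t,m)$ we choose the signs that make both terms of the last
exponent non-positive. This gives
\begin{align}
\label{decay} e_{t,m}(x)\lesssim\left(\frac nx\right)^{2\Theta}
n^{-\Theta}\,2^{-\varepsilon\Delta_{t,m}},
\end{align}
where
$$
\Delta_{t,m}=|Dt-c_1\log n|+|\gamma_*t+dm-c_2\log n|.
$$

For each $\delta>0$ the sum
$S_\delta=\sum_{t,m}2^{-\delta\Delta_{t,m}}$ is bounded uniformly in
$n$: sum first over $m$, then over $t$, and recall that $D>0$. Put
$$
\delta=\frac{\varepsilon}{4\Theta},\qquad
x_{t,m}=n\,2^{-\delta\Delta_{t,m}}/S_\delta.
$$
Then $\sum_{t,m}x_{t,m}=n$. Approximate the block with index $(t,m)$ by
a subspace of dimension at most $[x_{t,m}]$. The sum of these subspaces
has dimension at most $n$. By Minkowski's inequality and (\ref{decay}),
$M\subset Y$ and
$$
d_n(M,\,Y)\le\sum_{t,m}e_{t,m}(x_{t,m})\lesssim
n^{-\Theta}S_\delta^{2\Theta}S_{\varepsilon/2}\lesssim n^{-\Theta}.
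\eqno\qedhere
$$
\end{proof}

\begin{Rem}
If the minimum is attained more than once, use (\ref{block}) with the
single pair $(\bar\tau-\varepsilon,\,-\varepsilon)$ and sum in the same
way with $c_1=c_2=0$. This gives $d_n(M,\,Y)\le C(\Theta')n^{-\Theta'}$
for every $\Theta'<\Theta$.
\end{Rem}

\section{Lower estimates for widths of classes containing blocks}

\begin{Supp}
\label{sb} For $t,\,m\in\Z_+$ and every positive integer
$k\le N_{t,m}/c$ there are disjointly supported functions
$\psi_1,\dots,\psi_k$ of norm $1$ in $Y$ such that
$\sum_i\xi_i\psi_i\in cM$ for all $\xi\in W_{t,m}^k$.
\end{Supp}

\begin{Trm}
\label{lower} If Assumption \ref{sb} holds, then
$d_n(M,\,Y)\gtrsim n^{-\Theta}$.
\end{Trm}

\begin{proof}
By H\"older's inequality, the operator
$$
f\mapsto\left(\int_\Omega f\,|\psi_i|^{q-1}({\rm sgn}\,\psi_i)\,
v^q\,dx\right)_{i=1}^k
$$
from $Y$ to $l_q^k$ has norm $1$. It maps $\sum_i\xi_i\psi_i$ to $\xi$.
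Therefore
\begin{align}
\label{restrict} d_n(M,\,Y)\gtrsim d_n(W_{t,m}^k,\,l_q^k)\qquad
\text{if }ck\le N_{t,m}.
\end{align}

Fix $k\in\N$ and $z\in\{0,\,1\}$. Let $B=B_1^k$ for $z=0$ and
$B=B_\infty^k$ for $z=1$, so that $B\subset k^{z/p}B_p^k$ for all $p$.
The affine function $\varphi(\tau)=b_\tau+z/p_\tau$ has slope
$\kappa=b_1-b_0$ for $z=0$ and $\kappa=s_*$ for $z=1$. By (\ref{c1}),
$\kappa>0$ and $\gamma_*\kappa<D$ in both cases. We take
$$
t=0\ \text{ if }\tau_*\ge1,\qquad
t=[\kappa D^{-1}\log k]\ \text{ if }\tau_*<1.
$$
Then $2^{\gamma_*t}\le k$, so there is $m\in\Z_+$ with
$ck\le N_{t,m}\le2^dck$. By (\ref{a_tau}), the block $W_{t,m}^k$
contains $B$ multiplied by
$$
\min_{i=0,1}A_ik^{-z/p_i}\asymp
\min_{i=0,1}k^{-\varphi(i)}\,2^{(i-\tau_*)Dt}\asymp
k^{-\varphi(\bar\tau)}.
$$
Indeed, for $\tau_*\ge1$ the minimum in the middle is attained at
$i=1$. For $\tau_*<1$ we have $2^{Dt}\asymp k^\kappa$, so both terms
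have order $k^{-\varphi(\tau_*)}$. Now (\ref{restrict}) yields
$$
d_n(M,\,Y)\gtrsim k^{-\varphi(\bar\tau)}\,d_n(B,\,l_q^k).
$$
Apply Theorem \ref{balls} with
$$
(z,\,k)=(1,\,2n),\qquad (0,\,2n),\qquad
(0,\,\lceil2n^{q/\bar q}\rceil).
$$
We get the lower bounds $n^{-L_i(\bar\tau,0)}$ for $i=1,\,2,\,3$,
respectively. The largest of them is $n^{-\Theta}$.
\end{proof}

\section{The upper estimate for the weighted Sobolev classes}

We return to Examples 1--3 and verify Assumption \ref{sa}.

\smallskip
{\bf The weights.} Define a function $H\ge1$ on $\Omega$ by $H=R/\rho$,
$H=\Lambda(\rho)$ and $H=\rho$ in Examples 1, 2 and 3, respectively. The
layers
$$
\Omega_t=\{x\in\Omega:\;2^t\le H(x)<2^{t+1}\},\qquad t\in\Z_+,
$$
form a partition of $\Omega$. In all three examples $\rho$ is
$1$-Lipschitz, and on any set where $\rho$ varies by a bounded factor,
so do $g$, $w$, $v$ and $H$. The definitions of $\alpha_*$ and $\mu_*$
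say that $vw^{-1}\rho^{db_0}\asymp H^{-\alpha_*}$ and
$gv\rho^{db_1}\asymp H^{\mu_*}$. Hence at a point where
$\rho\asymp2^m\ell$ and $H\asymp2^t$ we have
\begin{align}
\label{weights} \frac vw\,\ell^{db_0}\asymp A_0(t,m),\qquad
gv\,\ell^{db_1}\asymp A_1(t,m).
\end{align}

In Examples 1 and 2, let $\Gamma_u$ be a maximal subset of $\Gamma$ with
mutual distances at least $u$. Then
\begin{align}
\label{net} \card\Gamma_u\asymp1/h(u),\qquad 0<u\le3R.
\end{align}
Indeed, $\mathfrak m(\Gamma)\asymp1$, since boundedly many unit balls
centered on $\Gamma$ cover it. The balls $B_u(z)$, $z\in\Gamma_u$, cover
$\Gamma$, the balls $B_{u/2}(z)$ are disjoint, and $h(u/2)\asymp h(u)$.
This proves (\ref{net}) for $u\le1$. For $u>1$ both sides have order
$1$.

\begin{Lem}
\label{cover} The layer $\Omega_t$ is a union of
$\lesssim2^{\gamma_*t}$ sets $V$ with $\diam V\lesssim\inf_V\rho$.
\end{Lem}

\begin{proof}
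In Example 3 take $V=\Omega_t$. In the other two examples, the shell
$\{x\in\Omega:\,u/2<\rho(x)\le u\}$ is covered by the balls $B_{2u}(z)$,
$z\in\Gamma_u$, and so splits into $\lesssim1/h(u)$ sets of the required
kind. In Example 1 the layer is the shell with $u=2^{-t}R$. In Example 2
it meets $\lesssim2^t$ shells with $u=2^{-i}R$, $i\in\Z_+$, and
$1/h(u)\lesssim2^{\gamma t}$ for each of them.
\end{proof}

{\bf A tree of cubes.} In Examples 1 and 2 we may assume that $a\le1$.
Extend the curves by $\gamma_x(u)=x_*$ for $u>T(x)$. Since
$\sup_xT(x)\ge R/2$, we have $B_{aR/2}(x_*)\subset\Omega$, and therefore
\begin{align}
\label{carrot} B_{au}(\gamma_x(u))\subset\Omega,\qquad x\in\Omega,\quad
0\le u\le R/2.
\end{align}
In Example 3 put $a=1$, $R=\infty$. Let $K=3\sqrt d/a$, and let
${\cal Q}$ be the family of half-open dyadic cubes contained in
$\Omega$. A cube $Q$ has side $\ell(Q)$ and center $y_Q$, and we write
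$Q^*=B_{3K\ell(Q)}(y_Q)$.

Let $G$ be a ball or a cube of diameter $\ell$. For $f\in L_1(G)$ let
$P_Gf$ be the polynomial of degree less than $r$ such that $f-P_Gf$ is
orthogonal on $G$ to all such polynomials. We have
\begin{align}
\label{poinc} \|P_Gf\|_{L_\infty(G)}\lesssim\ell^{-d}\|f\|_{L_1(G)},
\qquad \|f-P_Gf\|_{L_1(G)}\lesssim\ell^r\|\nabla^rf\|_{L_1(G)}.
\end{align}
The second estimate is the Poincar\'e inequality
\cite[\S1.1.11]{mazya}. Also, by equivalence of norms and scaling, a
polynomial $\pi$ of degree less than $r$ satisfies
\begin{align}
\label{poly} \|\pi\|_{L_\infty(Q^*)}\lesssim
\ell(Q)^{-d}\|\pi\|_{L_1(B)}
\end{align}
for every ball $B\subset Q^*$ of radius $\gtrsim\ell(Q)$.

\begin{Lem}
\label{parent} To each $Q\in{\cal Q}$ with $\ell=\ell(Q)\le R/(2K)$ one
can assign a cube $Q'\in{\cal Q}$ of side $2\ell$, lying in
$B_{2K\ell}(y_Q)$, so that
\begin{align}
\label{diff} \|P_Qf-P_{Q'}f\|_{L_\infty(Q^*)}\lesssim
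\ell^{r-d}\|\nabla^rf\|_{L_1(Q^*\cap\Omega)}
\end{align}
whenever $f$ and $\nabla^rf$ are integrable on $Q^*\cap\Omega$. If the
dyadic cube of side $2\ell$ containing $Q$ belongs to ${\cal Q}$, then
it is $Q'$.
\end{Lem}

\begin{proof}
Call two balls or cubes adjacent if they lie in $Q^*\cap\Omega$ and
their intersection contains a ball $B$ of radius $\gtrsim\ell$. For
adjacent $G$, $\tilde G$, the estimates (\ref{poly}) and (\ref{poinc})
give
\begin{align*}
\|P_Gf-P_{\tilde G}f\|_{L_\infty(Q^*)}
&\lesssim\ell^{-d}\left(\|f-P_Gf\|_{L_1(B)}
+\|f-P_{\tilde G}f\|_{L_1(B)}\right)\\
&\lesssim\ell^{r-d}\|\nabla^rf\|_{L_1(Q^*\cap\Omega)}.
\end{align*}
So it is enough to join $Q$ to $Q'$ by a chain of boundedly many sets in
which consecutive sets are adjacent.

If the dyadic cube of side $2\ell$ containing $Q$ belongs to ${\cal Q}$
(as it always does in Example 3), we take it for $Q'$, and the chain is
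$Q$, $Q'$. Otherwise write $y=y_Q$, and let $Q'$ be the dyadic cube of
side $2\ell$ containing $\gamma_y(K\ell)$. Its diameter is less than
$aK\ell$. Hence $Q'\subset B_{2K\ell}(y)$, and $Q'\subset\Omega$ by
(\ref{carrot}). The balls $B_{a\ell/4}(\gamma_y(u))$,
$0\le u\le K\ell$, lie in $Q^*\cap\Omega$: for $u\le\ell/4$ they are
contained in $Q$, and for $u\ge\ell/4$ we use (\ref{carrot}). Divide
$[0,\,K\ell]$ into $\lceil4K/a\rceil$ equal parts. The balls
corresponding to the division points, including $0$ and $K\ell$, form a
chain from $Q$ to $Q'$.
\end{proof}

{\bf The expansion.} Let $x\in\Omega$. For large $j$ the dyadic cube of
side $2^{-j}$ containing $x$ belongs to ${\cal Q}$; call it $Q_j(x)$.
Then $Q_{j-1}(x)=Q_j(x)'$ for large $j$, and we use this rule to define
$Q_j(x)$ for all $j$ with $2^{-j}\le R/(2K)$. Each set
$\{x:\,Q_j(x)=Q\}$ is a union of dyadic cubes, so it is measurable.
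Adding the distances between consecutive centers, we get
$|x-y_{Q_j(x)}|\le\sum_{i>j}2K2^{-i}=2K2^{-j}$. Thus $x\in Q_j(x)^*$.

Let $j(x)$ be the least integer $j$ with $2^{-j}\le\rho(x)/(12K)$. Since
$\rho\le R$, the cube $Q_{j(x)}(x)$ is defined. For fixed
$t,\,m\in\Z_+$ the layer $\Omega_t$ splits into the sets
$$
E_Q=\{x\in\Omega_t:\;Q_{j(x)+m}(x)=Q\}\subset Q^*.
$$
Let ${\cal F}_{t,m}$ be the family of those $Q$ for which
$E_Q\ne\varnothing$. If $x\in E_Q$, then $\diam Q^*\le\rho(x)/2$.
Consequently,
\begin{align}
\label{local} \rho\asymp2^m\ell(Q),\qquad H\asymp2^t\qquad
\text{on }Q^*\cap\Omega,\quad Q\in{\cal F}_{t,m},
\end{align}
and $g$, $w$, $v$ are comparable on $Q^*\cap\Omega$ to their values at
$y_Q$.

The sets $Q^*\cap\Omega$, $Q\in{\cal F}_{t,m}$, have bounded overlap.
Indeed, if such a set contains a point $y$, then $Q$ is a dyadic cube of
side $\asymp2^{-m}\rho(y)$ at distance $\lesssim2^{-m}\rho(y)$ from $y$.
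Next, let $V$ be a set from Lemma \ref{cover} and $u=\inf_V\rho$. The
cubes $Q_{j(x)+m}(x)$, $x\in V$, have sides $\asymp2^{-m}u$ and lie in
one ball of radius $\lesssim u$. So there are $\lesssim2^{dm}$ of them,
and
\begin{align}
\label{count} \card{\cal F}_{t,m}\lesssim N_{t,m}.
\end{align}

For $f\in M$ put
$$
f_{t,m}=\sum_{Q\in{\cal F}_{t,m}}\pi_Q\,\chi_{E_Q},\qquad
\pi_Q=\begin{cases}P_Qf,&m=0,\\ P_Qf-P_{Q'}f,&m\ge1,\end{cases}
$$
where $\chi_E$ is the indicator of $E$. For $x\in\Omega_t$ the sum over
$m$ telescopes: its partial sums are the values $P_{Q_j(x)}f(x)$,
$j\ge j(x)$. For large $j$ we have $x\in Q_j(x)$, and the first estimate
in (\ref{poinc}), applied to $f-f(x)$, shows that these values tend to
$f(x)$ at every Lebesgue point. Thus $f=\sum_t\sum_mf_{t,m}$ almost
everywhere.

With $\ell=\ell(Q)$, write
$$
\pi_Q(x)=\frac1{v(y_Q)\,\ell^{d/q}}\sum_{|{\bf i}|<r}
\xi_{Q,{\bf i}}\left(\frac{x-y_Q}{\ell}\right)^{\bf i},
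$$
where ${\bf i}$ is a multi-index. The coefficients form a vector
$\xi=(\xi_{Q,{\bf i}})\in\R^k$, and $k\lesssim N_{t,m}$ by
(\ref{count}). These formulas express $f_{t,m}$ as $U_{t,m}\xi$, where
the linear operator $U_{t,m}$ does not depend on $f$. The sets
$E_Q\subset Q^*$ are disjoint, and $v\asymp v(y_Q)$ on $E_Q$. Hence
$U_{t,m}:l_q^k\to L_{q,v}(\Omega)$ has norm $\lesssim1$.

Further,
$|\xi_{Q,{\bf i}}|\lesssim v(y_Q)\ell^{d/q}\|\pi_Q\|_{L_\infty(Q^*)}$.
By (\ref{poinc}) and (\ref{poly}), the last norm is
$\lesssim\ell^{-d}\|f\|_{L_1(Q^*\cap\Omega)}$. For $m\ge1$ it also
satisfies (\ref{diff}). H\"older's inequality, (\ref{local}) and
(\ref{weights}) now give
\begin{align*}
|\xi_{Q,{\bf i}}|&\lesssim A_0\,\|wf\|_{L_{p_0}(Q^*\cap\Omega)}
&&(m\ge0),\\
|\xi_{Q,{\bf i}}|&\lesssim A_1\,\|\nabla^rf/g\|_{L_{p_1}(Q^*\cap\Omega)}
&&(m\ge1).
\end{align*}
Because the overlap is bounded, $\|\xi\|_{l_{p_0}^k}\lesssim A_0$ for
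$m\ge0$ and $\|\xi\|_{l_{p_1}^k}\lesssim A_1$ for $m\ge1$. For $m=0$ the
second bound follows from the first one and (\ref{c1}):
$$
\|\xi\|_{l_{p_1}^k}\le k^{(1/p_1-1/p_0)_+}\|\xi\|_{l_{p_0}^k}\lesssim
2^{(\gamma_*(1/p_1-1/p_0)_+-\alpha_*)t}\le2^{\mu_*t}=A_1(t,0).
$$
So $\xi\in CW_{t,m}^k$ with $C\lesssim1$. Replacing $U_{t,m}$ by
$CU_{t,m}$, we obtain Assumption \ref{sa}. The upper estimate in Theorem
\ref{main} follows from Theorem \ref{upper} and Lemma \ref{affine}.

\section{The lower estimate for the weighted Sobolev classes}

\begin{Lem}
\label{pack} For each $t\in\Z_+$ the domain $\Omega$ contains
$\gtrsim2^{\gamma_*t}$ disjoint open cubes $Q$ on which
$\rho\asymp\ell(Q)$ and $H\asymp2^t$.
\end{Lem}

\begin{proof}
In Example 3 take the cube $(2^t,\,2^{t+1})^d$.

In Examples 1 and 2, let $0<u\le R/2$. For each $z\in\Gamma_{6u}$ choose
$x\in\Omega$ with $|x-z|<u$, and consider the ball
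$B_{au/2}(\gamma_x(u))$. It lies in $B_{3u}(z)$, so these balls are
disjoint. By (\ref{carrot}), the ball lies in $\Omega$, and
$au/2\le\rho\le3u$ on it. Inscribe a cube in each ball. By (\ref{net}),
we get $\asymp1/h(u)$ cubes.

In Example 1 take $u=2^{-t-1}R$. In Example 2 take all $u=(a/8)^iR$ with
$2^t\le i<2^{t+1}$. The ranges $[au/2,\,3u]$ of $\rho$ are disjoint for
different $i$, and $\Lambda(u)\asymp2^t$. So the total number of cubes
is $\asymp2^t\cdot2^{\gamma t}$.
\end{proof}

Divide each cube from Lemma \ref{pack} into $2^{dm}$ equal cubes. This
gives $\gtrsim N_{t,m}$ non-overlapping cubes $x_i+\ell_i(0,\,1)^d$, on
each of which $\rho\asymp2^m\ell_i$ and $H\asymp2^t$. Fix a nonzero
function $\psi\in C_0^\infty((0,\,1)^d)$, and let $\psi_i$ be the
multiple of $\psi((x-x_i)/\ell_i)$ that has norm $1$ in
$L_{q,v}(\Omega)$. By scaling and (\ref{weights}), with the weights
evaluated at any point of the cube,
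$$
\|w\psi_i\|_{L_{p_0}(\Omega)}\asymp\frac{w}{v\,\ell_i^{db_0}}\asymp
\frac1{A_0},\qquad
\left\|\frac{\nabla^r\psi_i}{g}\right\|_{L_{p_1}(\Omega)}\asymp
\frac1{gv\,\ell_i^{db_1}}\asymp\frac1{A_1}.
$$
The supports of the $\psi_i$ are disjoint, so Assumption \ref{sb} holds.
Theorem \ref{lower} and Lemma \ref{affine} give the lower estimate, and
Theorem \ref{main} is proved.

\renewcommand{\refname}{\footnotesize REFERENCES}
\end{document}
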